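\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\kC}{{\mathcal C}}
\newcommand{\kO}{{\mathcal O}}
\newcommand{\kX}{{\mathcal X}}
\newcommand{\e}{{\mathrm e}}
\renewcommand{\i}{{\mathrm i}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[2]{\lVert #1 \rVert_{#2}}

\begin{document}
\title[Fourier collocation without dealiasing]
{Stability under aliasing of the Fourier collocation method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
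We consider the Fourier collocation method on $n$ nodes per direction,
without dealiasing or filtering.  For scalar transport equations in
one dimension, we prove that it amplifies the discrete $L^2$ norm by
at most $O(n)$ for every steady Lipschitz wave speed, regardless of
the number and type of its zeros.  For wave speeds that change sign,
this bound was known in prototype cases, where it is attained.  We
deduce that the method converges with spectral accuracy to smooth
solutions of scalar conservation laws, such as the inviscid Burgers
equation, up to any time before shock formation.  Then we show that
both statements fail in two dimensions.  There is an explicit
divergence-free velocity field for which the amplification is
exponential in $n$, and for the incompressible Euler equations the
method diverges for generic smooth data in an open set.
\end{abstract}

\maketitle

\tableofcontents

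\section{Introduction}

We analyze the Fourier collocation, or pseudospectral, method for the
transport equations
\begin{equation}
  \label{e.transport}
  \partial_t u + \partial_x (q u) = 0
  \qquad \text{and} \qquad
  \partial_t u + q \, \partial_x u = 0
\end{equation}
on the circle, and for nonlinear equations whose linearizations are of
this type.  The method samples the solution on $n$ equidistant nodes,
forms products pointwise, and differentiates the trigonometric
interpolant.  We take it in its plain form: no modes are removed, no
filter is applied, and the equation is not rewritten in skew-symmetric
form.  The nonlinear equations treated include the inviscid Burgers
equation and the two-dimensional Euler equations.

Pointwise multiplication folds wave numbers beyond $n/2$ back into the
resolved range.  Because of this \emph{aliasing}, the commutator of
the differentiation matrix with $q$ has norm of order $n$ even when
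$q$ is smooth, and the usual energy estimate only bounds the growth of
solutions by $\e^{Cnt}$.  When $q$ has one sign, a weighted energy
removes the difficulty \cite{KO72}.  When $q$ changes sign, the
question of stability goes back to the 1970s.  Goodman, Hou, and
Tadmor \cite{GHT94} answered it for prototype coefficients such as
$q=\sin x$.  They showed that the amplification is at most of order
$n$ and that this order occurs, and they concluded that a sufficiently
resolved computation suffers nothing worse.  We determine how far this
conclusion extends.

In one dimension, we prove the $O(n)$ bound for every steady Lipschitz
coefficient, with explicit constants.  The zeros of $q$ may be
degenerate, may accumulate, or may fill intervals.  The coefficient may
also depend on time provided that $\lvert \partial_t q \rvert \leq L
\lvert q \rvert$; we call this condition (A1).  It holds automatically
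for the characteristic speed of a scalar conservation law.  This allows
us to prove that collocation converges to every $H^s$ solution of such
a law, $s>7/2$, with error $O(n^{1-s})$.  In two dimensions, we exhibit
a smooth divergence-free velocity field for which the amplification is
at least $\e^{cnt}$.  We deduce that collocation of the Euler equations
diverges, on arbitrarily short time intervals, for generic smooth data
near the corresponding vorticity.

We write the convergence proof for conservation laws in fixed-point
form, as do Oliver and Wulff
\cite{OW}.  They regard a spatial discretization as a perturbation of a
contraction map and measure the perturbation on a scale of spaces, so
that each rung given up is repaid by a power of the resolution.  Their
bounds are uniform because the Galerkin projector commutes with the
linear part of the equation.  Collocation has no such property, but we
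show that its propagator loses at most one rung.  The proof uses a weighted energy whose
weight is $q$ times a Pick function with the same sign pattern as $q$.
For such a function, the aliasing term in the energy identity is a
Loewner matrix \cite{Loewner} and therefore has a sign.  In two
dimensions no finite number of rungs suffices.  There, a standard
Lyapunov--Perron argument is used to carry the linear instability
over to the nonlinear scheme.

We briefly review the literature.  Instability caused by aliasing was
described by Phillips \cite{Phillips}, and Orszag \cite{Orszag}
introduced the $2/3$ rule to remove it.  Kreiss and Oliger
\cite{KO72,KO79}, Fornberg \cite{Fornberg}, Majda \emph{et al.}\
\cite{MMO}, and Tadmor \cite{Tadmor} studied the stability of the
Fourier method and its stabilization by smoothing or skew-symmetric
differencing; see also \cite{HGG}.  Gottlieb, Orszag, and Turkel
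\cite{GOT} treated a special class of wave speeds that change sign.
The idea of combining weighted stability with an algebraic loss in the
unweighted norm is due to \cite{GHT94}, where it yields the error bound
$O(n^{2-s})$ for the prototype problem.  For nonlinear inviscid
problems, Bardos and Tadmor \cite{BT15} proved that the Galerkin method
and the $2/3$ method converge to smooth solutions of the Burgers and
Euler equations.  Duch\^ene and Marstrander \cite{DM25} obtained sharp
rates for dealiased and filtered discretizations of quasilinear
systems; like them, we use a smooth Fourier cutoff to avoid losing a
derivative in the error analysis.

The emphasis here is on the unmodified method.  To our knowledge,
neither an algebraic stability bound for general sign-changing
coefficients nor a convergence or divergence theorem for the inviscid
nonlinear equations in Sobolev or $\kC^\infty$ classes was available
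for it.  Two points are left open.  We do not claim that the threshold
$s>7/2$ is optimal, and for linear equations whose coefficient has
moving zeros we obtain only a subexponential bound.

Section~\ref{s.linear} contains the stability and convergence results
for linear equations, and Section~\ref{s.scalar} applies them to scalar
conservation laws.  Section~\ref{s.2d} is devoted to two dimensions.
The appendix collects the estimates on the Sobolev scale and the facts
on perturbed contraction maps that these sections use.


\section{Linear transport equations under collocation}
\label{s.linear}

After fixing the setting, we prove an inequality for the commutator of
the differentiation matrix with a Pick function.  We then construct
Pick functions with prescribed signs and deduce stability and
convergence.

\subsection{General setting}

Let $\T=\R/2\pi\Z$, $n \geq 3$, $h = 2\pi/n$, and $x_j = jh$ for
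$j=0,\dots,n-1$.  A function on $\T$ and its restriction to the nodes
are denoted by the same symbol.  Products of grid functions are taken
pointwise, and we set
\[
  \langle v,w \rangle_n = h \sum_{j} v_j w_j \,,
  \qquad
  \norm{v}{n}^2 = \langle v,v \rangle_n \,.
\]
The induced matrix norm is written $\norm{\cdot}{}$.  The Fourier
differentiation matrix $D$ has zero diagonal and, for $j \neq k$, the
entries
\begin{equation}
  \label{e.D}
  D_{jk} = \frac{(-1)^{j-k}}{2 \sin \frac{x_j-x_k}2}
  \quad (n \text{ odd}) \,, \qquad
  D_{jk} = \frac{(-1)^{j-k}}{2} \cot \frac{x_j-x_k}2
  \quad (n \text{ even}) \,.
\end{equation}
It is skew-symmetric, satisfies $\norm{D}{} \leq n/2$, and
differentiates trigonometric polynomials of degree less than $n/2$
exactly \cite{HGG}.  Allowing for a term of order zero, we consider the
conservative and the convective scheme
\begin{subequations}
\label{e.scheme}
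\begin{align}
  \dot v + D(qv) & = b v \,, \label{e.cons} \\
  \dot v + q \, Dv & = b v \,. \label{e.conv}
\end{align}
\end{subequations}
We write $G_n(t,\sigma)$ for the propagator of either scheme from time
$\sigma$ to time $t$.  Our assumptions involve a constant $L>0$.

\begin{itemize}
\item[(A0)] The real functions $q$ and $b$ are continuous on
$[0,T]\times\T$ and bounded in modulus by $L$, and $q(t,\cdot)$ is
Lipschitz with constant $L$ for every $t$.
\item[(A1)] The function $q$ is continuously differentiable in $t$,
and $\lvert \partial_t q \rvert \leq L \, \lvert q \rvert$.
\end{itemize}

\begin{example}[Steady wave speeds]
Every Lipschitz function $q=q(x)$, together with $b=0$, satisfies (A0)
and (A1) for some $L$.
\end{example}

\begin{example}[Scalar conservation laws]
\label{ex.scl}
Let $f$ be smooth and let $u \in \kC^1([0,T]\times\T)$ solve
$\partial_t u + \partial_x f(u)=0$.  Then $q=f'(u)$ satisfies
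$\partial_t q = - f''(u) \, \partial_x u \; q$.  Hence, (A0) and (A1)
hold for some $L$, both with $b=0$ and with $b=-f''(u)\,\partial_x u$.
\end{example}

\subsection{Pick functions and the differentiation matrix}

By a \emph{Pick function} we mean a function of the form
\begin{equation}
  \label{e.pick}
  a(x) = c_0 + \sum_{i=1}^r c_i \cot \frac{\alpha_i - x}2
\end{equation}
with $r \geq 0$, $c_0, \alpha_i \in \R$, and $c_1,\dots,c_r>0$.  The
next lemma is a periodic form of Loewner's observation that the divided
differences of such functions form positive semidefinite matrices
\cite{Loewner}.  Low-rank commutator identities of this kind are also
familiar from the work of Calogero \cite{Calogero}.

\begin{lemma}[Commutator inequality]
\label{l.loewner}
Let $a$ be a Pick function which has no pole at a node.  Then, for all
$g \in \R^n$,
\begin{equation}
  \label{e.loewner}
  -2 \, \langle a g, Dg \rangle_n \leq \langle a' g, g \rangle_n \,.
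\end{equation}
\end{lemma}

\begin{proof}
Since $D$ is skew-symmetric, \eqref{e.loewner} asserts that the
symmetric matrix $M$ with entries
\[
  M_{jk} = (a(x_j)-a(x_k)) \, D_{jk} \quad (j \neq k) \,,
  \qquad M_{jj} = a'(x_j)
\]
is positive semidefinite.  This matrix is linear in $a$ and vanishes
for constants, so we may take $a(x)=\cot\frac{\alpha-x}2$.  Set
$\theta_j=(\alpha-x_j)/2$.  Then
\[
  a(x_j)-a(x_k)
  = \frac{\sin \frac{x_j-x_k}2}{\sin\theta_j \, \sin\theta_k} \,,
  \qquad
  a'(x_j) = \frac1{2\sin^2\theta_j} \,.
\]
By \eqref{e.D}, we obtain for all $j$ and $k$, including $j=k$, that
\[
  M_{jk} = \frac{(-1)^{j+k}}{2 \sin\theta_j \, \sin\theta_k}
  \quad (n \text{ odd}) \,, \qquad
  M_{jk} = \frac{(-1)^{j+k}}2 \, (1+\cot\theta_j \cot\theta_k)
  \quad (n \text{ even}) \,.
\]
In both cases, $M$ is a sum of matrices of the form $yy^T$ with $y \in
\R^n$.
\end{proof}

Every sign pattern is realized by a Pick function, with bounds that do
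not depend on the number of sign changes.

\begin{lemma}[Pick functions with prescribed signs]
\label{l.pick}
Let $\alpha_1<\beta_1<\dots<\alpha_r<\beta_r<\alpha_1+2\pi$, let
$\Omega \subset \T$ be the union of the arcs $(\alpha_i,\beta_i)$, and
let $d(x)$ be the distance in $\T$ from $x$ to $\partial\Omega$.  Then
\begin{equation}
  \label{e.product}
  a(x) = \prod_{i=1}^r a_i(x) \,, \qquad
  a_i(x) = \frac{\sin\frac{\beta_i-x}2}{\sin\frac{\alpha_i-x}2} \,,
\end{equation}
is a Pick function with poles at the $\alpha_i$.  It is negative on
$\Omega$ and positive outside $\overline\Omega$.  Wherever $d>0$,
\begin{equation}
  \label{e.abounds}
  \frac{d}\pi \leq \lvert a \rvert \leq \frac\pi{d}
  \qquad \text{and} \qquad
  \lvert a' \rvert \leq \frac{2 \, \lvert a \rvert}{d} \,.
\end{equation}
\end{lemma}

\begin{proof}
The factor $a_i$ is $2\pi$-periodic, negative on $(\alpha_i,\beta_i)$,
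and positive outside the closure of this arc.  This gives the signs of
$a$, and it shows that
\[
  c_i = \sin\frac{\beta_i-\alpha_i}2 \, \prod_{l \neq i} a_l(\alpha_i) > 0 \,.
\]
The function $a - \sum_i c_i \cot\frac{\alpha_i-x}2$ is rational in
$\e^{\i x}$ and has no poles on the Riemann sphere.  It is therefore a
real constant $c_0$, which proves \eqref{e.pick}.

As $\Im x \to +\infty$, we have $a_i(x) \to
\e^{\i(\beta_i-\alpha_i)/2}$ and $\cot\frac{\alpha_i-x}2 \to \i$.
Hence, $c_0^2 + (\sum_{i \geq 1} c_i)^2=1$, and the Cauchy--Schwarz
inequality yields
\[
  \lvert a \rvert
  \leq \lvert c_0 \rvert + \cot\frac d2 \, \sum_{i \geq 1} c_i
  \leq \frac1{\sin(d/2)} \leq \frac\pi d \,.
\]
The same argument applies to $1/a$, whose poles are the $\beta_i$ and
whose coefficients at these poles are all negative.  This proves the
first estimate in \eqref{e.abounds}.

Finally,
\[
  \frac{a'(x)}{a(x)}
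  = \frac12 \sum_{i=1}^r
    \Bigl( \cot\frac{\alpha_i-x}2 - \cot\frac{\beta_i-x}2 \Bigr) \,.
\]
For $x \notin \overline\Omega$, the right-hand side is the integral of
$\frac14 \sin^{-2}\frac{y-x}2$ over $y \in \Omega$.  For $x \in
\Omega$, it is minus the integral of the same function over
$\T\setminus\Omega$.  In either case, the domain of integration has
distance $d$ from $x$, so that
\[
  \Bigl\lvert \frac{a'(x)}{a(x)} \Bigr\rvert
  \leq \frac14 \int_d^{2\pi-d} \frac{\d y}{\sin^2(y/2)}
  = \cot\frac d2 \leq \frac2d \,. \qedhere
\]
\end{proof}

\subsection{Stability and convergence}

We can now prove the basic estimate of the paper.  It states that the
flux $qv$ is bounded uniformly in $n$.

\begin{theorem}[Stability of the collocation method]
\label{t.stab}
Assume \textup{(A0)} and \textup{(A1)}, and let $n \geq 3$ and $0 \leq
\sigma \leq t \leq T$.  Then every solution of \eqref{e.cons} satisfies
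\begin{equation}
  \label{e.flux}
  \norm{q(t) v(t)}{n} \leq 2\pi L \, \e^{4L(t-\sigma)} \,
  \norm{v(\sigma)}{n} \,.
\end{equation}
For both schemes \eqref{e.scheme},
\begin{equation}
  \label{e.stab}
  \norm{G_n(t,\sigma)}{}
  \leq \bigl( 1 + \pi n L \, (t-\sigma) \bigr) \, \e^{4L(t-\sigma)} \,.
\end{equation}
\end{theorem}

\begin{proof}
By (A1), each of the functions $t \mapsto q(t,x_j)$ either vanishes
identically or has no zero.  We call a node negative if $q<0$ there;
this does not depend on $t$.  We claim that there is a Pick function
$a$, independent of $t$ and finite at the nodes, such that the weight
$w=aq$ satisfies
\begin{equation}
  \label{e.weight}
  \frac{q^2}{2\pi L} \leq w \leq 2\pi L
  \qquad \text{and} \qquad
  a' q^2 \leq 4L \, w
\end{equation}
at all nodes and times.

If no node is negative, we take $a=1$, and if all nodes are negative,
we take $a=-1$.  Otherwise, we extend each maximal cyclic run of
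negative nodes by $h/2$ on both sides, call the resulting arcs
$(\alpha_i,\beta_i)$, and define $a$ by \eqref{e.product}.  Then $w =
\lvert a \rvert \lvert q \rvert$ and $d \geq h/2$ at the nodes.  Each
endpoint of an arc lies midway between a node where $q<0$ and a node
where $q \geq 0$, hence within $h/2$ of a zero of $q(t,\cdot)$.  Thus,
at the nodes,
\[
  \lvert q \rvert \leq L \, (d+h/2) \leq 2Ld \,.
\]
Together with \eqref{e.abounds}, this proves \eqref{e.weight}.

Let $v$ solve \eqref{e.cons}, and set $g=qv$ and $E=\langle wv,v
\rangle_n$.  By (A0), (A1), Lemma~\ref{l.loewner}, and
\eqref{e.weight},
\begin{align*}
  \dot E
  & = \langle a \, \partial_t q \, v, v \rangle_n
      + 2 \, \langle b w v, v \rangle_n
      - 2 \, \langle a g, Dg \rangle_n \\
  & \leq 3L \, E + \langle a' q^2 v, v \rangle_n
    \leq 7L \, E \,.
\end{align*}
Using \eqref{e.weight} once more, we find that
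\[
  \norm{g(t)}{n}^2 \leq 2\pi L \, E(t)
  \leq (2\pi L)^2 \, \e^{7L(t-\sigma)} \, \norm{v(\sigma)}{n}^2 \,,
\]
which implies \eqref{e.flux}.  Since $\dot v = bv - Dg$ and
$\norm{D}{} \leq n/2$,
\[
  \norm{v(t)}{n} \leq \e^{L(t-\sigma)} \, \norm{v(\sigma)}{n}
  + \frac n2 \int_\sigma^t \e^{L(t-\tau)} \, \norm{g(\tau)}{n} \, \d\tau \,.
\]
Inserting \eqref{e.flux} gives \eqref{e.stab} for the conservative
scheme.

The transpose of the propagator of \eqref{e.conv} is the propagator of
$\dot v + D(qv) = -bv$ from time $t$ back to time $\sigma$.  After
reversing time, this is a scheme of the form \eqref{e.cons} whose
coefficients satisfy (A0) and (A1) with the same $L$.  Hence,
\eqref{e.stab} also holds for the convective scheme.
\end{proof}

\begin{remark}
The power of $n$ in \eqref{e.stab} is attained for $q=\sin x$
\cite{GHT94}.  It can be read as the loss of one rung on the Sobolev
scale.  Indeed, for $b=0$, solutions of \eqref{e.cons} satisfy
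$v(t)-v(\sigma) = -D\int_\sigma^t qv \, \d\tau$.  By \eqref{e.flux} and
transposition, solutions of \eqref{e.conv} then satisfy
\[
  \norm{v(t)-v(\sigma)}{n}
  \leq 2\pi L \, (t-\sigma) \, \e^{4L(t-\sigma)} \, \norm{Dv(\sigma)}{n} \,.
\]
\end{remark}

Without (A1), exponential instability is still impossible.

\begin{corollary}[Coefficients with moving zeros]
Assume \textup{(A0)} with $b=0$, and let $q$ be Lipschitz in $t$ with
constant $L$.  Then there is $C=C(L)$ such that, for both schemes and
$0 \leq \sigma \leq t \leq T$,
\[
  \log \norm{G_n(t,\sigma)}{}
  \leq C \, \bigl( 1 + n^{2/3} (t-\sigma) \bigr) \log n \,.
\]
\end{corollary}

\begin{proof}
Freeze $q$ at the beginning of a time interval of length at most
$\tau=\delta n^{-2/3}$, where $\delta \leq 1$.  By
Theorem~\ref{t.stab}, the frozen propagator is bounded on this interval
by $M=(1+\pi L n^{1/3}) \, \e^{4L}$.  The two generators differ by at
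most $nL\tau/2$.  We choose $\delta=\delta(L)$ such that $MnL\tau^2
\leq 1$.  Then Duhamel's formula shows that $\norm{G_n}{} \leq 2M$ on
the interval, and the claim follows by iteration.
\end{proof}

\begin{remark}
It is essential that the equation is scalar.  The equation $\partial_t
u + \e^{\i x} \partial_x \bar u=0$ is a symmetric hyperbolic system for
the real and imaginary parts of $u$.  For $n=2m+1$, its collocation
scheme has the solution $(1-\i) \, \e^{mt} \, \e^{-\i m x}$.
\end{remark}

To estimate the error, we compare with a smoothly truncated solution.
Fix an even smooth function $\chi$ with $0 \leq \chi \leq 1$, which is
equal to $1$ on $[-\frac18,\frac18]$ and vanishes outside
$[-\frac14,\frac14]$.  Let $\Lambda$ be the Fourier multiplier on $\T$
with symbol $\chi(k/n)$.  Then $D\Lambda=\partial_x\Lambda$ at the
nodes.

\begin{theorem}[Convergence for linear equations]
\label{t.linear}
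Let $s>3/2$ and $q \in H^{s+1}(\T)$, and let $u \in \kC([0,T];H^s)$
solve one of the equations \eqref{e.transport}.  Then the solution of
the corresponding scheme \eqref{e.scheme} with $b=0$ and $v(0)=u(0)$
satisfies
\[
  \sup_{t \in [0,T]} \norm{v(t)-u(t)}{n} = O(n^{1-s}) \,.
\]
The order constant depends only on $s$, $T$, and the norms of $q$ and
$u$.
\end{theorem}

\begin{proof}
Set $V=\Lambda u$.  In the conservative case, its residual is
\[
  \dot V + D(qV) = D \bigl( (1-\Lambda)(qu) - q \, (1-\Lambda) u \bigr) \,,
\]
and in the convective case, it is
\[
  \dot V + q \, DV = q \, \Lambda \partial_x u - \Lambda (q \, \partial_x u) \,.
\]
By Lemma~\ref{l.consistency} (c) with $F=qu$ and by
Lemma~\ref{l.consistency} (b), respectively, these are $O(n^{-s})$ in
the norm $\norm{\cdot}{n}$.  By Lemma~\ref{l.consistency} (a), so is
$u-V$.  Duhamel's formula for $v-V$ and \eqref{e.stab} complete the
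proof.
\end{proof}


\section{Scalar conservation laws under collocation}
\label{s.scalar}

In this section, we consider
\begin{equation}
  \label{e.scl}
  \partial_t u + \partial_x f(u) = 0
\end{equation}
with $f \in \kC^\infty(\R)$; the Burgers equation corresponds to
$f(u)=u^2/2$.  No convexity of $f$ and no sign of $f'(u)$ is assumed.
The two collocation schemes are
\begin{subequations}
\label{e.nl}
\begin{align}
  \dot u_n + D f(u_n) & = 0 \,, \label{e.nlcons} \\
  \dot u_n + f'(u_n) \, D u_n & = 0 \,, \label{e.nlconv}
\end{align}
\end{subequations}
each with $u_n(0)=u(0)$ at the nodes.  We write the error as the fixed
point of a map built from the linear propagator, and use the smoothness
of $u$ to pay for the factor $n$ in \eqref{e.stab}.

\begin{theorem}[Convergence for scalar conservation laws]
\label{t.scl}
Let $s>7/2$, and let $u \in \kC([0,T];H^s)$ solve \eqref{e.scl}.  Then
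there is $n_*$ such that, for $n \geq n_*$, the solution of either
scheme \eqref{e.nl} exists on $[0,T]$ and
\[
  \sup_{t \in [0,T]} \norm{u_n(t)-u(t)}{n} = O(n^{1-s}) \,.
\]
Both $n_*$ and the order constant depend only on $f$, $s$, $T$, and the
norm of $u$.
\end{theorem}

\begin{proof}
Set $q=f'(u)$, $V=\Lambda u$, and $e=u_n-V$.  The functions $q$ and
$f(u)$ are bounded in $H^s$ on $[0,T]$.  The scheme \eqref{e.nlcons} is
equivalent to
\[
  \dot e + D(qe) = -r - N(e)
\]
with
\[
  r = D \bigl( f(V) - \Lambda f(u) \bigr) \,, \qquad
  N(e) = D \bigl( f(V+e) - f(V) - qe \bigr) \,.
\]
The scheme \eqref{e.nlconv} is equivalent to
\[
  \dot e + q \, De - be = -r - N(e)
\]
with $b=-f''(u) \, \partial_x u$ and
\begin{gather*}
  r = f'(V) \, \partial_x V - \Lambda (q \, \partial_x u) \,, \\
  N(e) = f'(V+e) \, D(V+e) - f'(V) \, DV - q \, De + be \,.
\end{gather*}
In both cases, $N(0)=0$ and $e(0)=(1-\Lambda)u(0)$.  By
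Example~\ref{ex.scl} and Theorem~\ref{t.stab}, the propagator of the
left-hand side satisfies $\norm{G_n(t,\sigma)}{} \leq Cn$.

First, we show that $\norm{r}{n}=O(n^{-s})$.  In the conservative case,
Taylor's theorem gives
\[
  f(V) - \Lambda f(u)
  = (1-\Lambda) f(u) - q \, (1-\Lambda) u
    + O\bigl( \lvert (1-\Lambda) u \rvert^2 \bigr) \,.
\]
By Lemma~\ref{l.consistency} (c) with $F=f(u)$ and by
Lemma~\ref{l.consistency} (a), the norm of this expression is
$O(n^{-s-1})+O(n^{1/2-2s})=O(n^{-s-1})$.  Applying $D$ costs one power
of $n$.  In the convective case,
\[
  r = (f'(V)-f'(u)) \, \partial_x V
      + q \, \Lambda \partial_x u - \Lambda (q \, \partial_x u) \,,
\]
and the claim follows from Lemma~\ref{l.consistency} (a) and (b).

Next, we define a map on $\kC([0,T];\R^n)$, equipped with the norm
$\sup_t \norm{\cdot}{n}$, by
\[
  \Pi(e)(t) = G_n(t,0) \, (1-\Lambda) u(0)
  - \int_0^t G_n(t,\sigma) \, \bigl( r + N(e) \bigr)(\sigma) \, \d\sigma \,.
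\]
The estimates above show that $\Pi(0)$ has norm at most $C_0 n^{1-s}$,
with $C_0$ independent of $n$.  We consider $\Pi$ on the closed ball of
radius $2C_0 n^{1-s}$ about the origin.  Since $\max_j \lvert v_j
\rvert \leq h^{-1/2} \norm{v}{n}$, Lemma~\ref{l.consistency} (a) shows
that, on this ball and at all nodes,
\begin{equation}
  \label{e.small}
  \lvert V+e-u \rvert \leq C n^{3/2-s}
  \qquad \text{and} \qquad
  \lvert D(V+e)-\partial_x u \rvert \leq C n^{5/2-s} \,.
\end{equation}
The derivative of $N$ at $e$ in the direction $\tilde e$ is
\[
  D \bigl( (f'(V+e)-f'(u)) \, \tilde e \bigr)
\]
in the conservative case, and
\[
  (f'(V+e)-f'(u)) \, D\tilde e
  + \bigl( f''(V+e) \, D(V+e) - f''(u) \, \partial_x u \bigr) \, \tilde e
\]
in the convective case.  By \eqref{e.small}, both have norm at most
$Cn^{5/2-s} \norm{\tilde e}{n}$.  Hence, $\Pi$ has Lipschitz constant
at most $Cn^{7/2-s}$ on the ball, which is less than $1/2$ for $n \geq
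n_*$.

By Lemma~\ref{l.cm}, $\Pi$ has a fixed point $e$ in the ball.  Then
$V+e$ solves the scheme on $[0,T]$, and it equals $u_n$ by uniqueness
for ordinary differential equations.  Since $\norm{u-V}{n}=O(n^{-s})$,
the error estimate follows.
\end{proof}

In particular, for smooth data, both schemes converge faster than any
power of $n$ on every compact subinterval of the classical lifespan.


\section{The Euler equations under collocation}
\label{s.2d}

We now show that neither Theorem~\ref{t.stab} nor Theorem~\ref{t.scl}
extends to two dimensions.  The instability is located at the corners
of the square of resolved wave numbers, where aliasing occurs in both
directions at once.

\subsection{General setting}

Let $n=2m+1$ with $m \geq 2$.  We use the tensor product grid on $\T^2$
and write $D=(D_1,D_2)$ for the differentiation matrices in the two
variables.  Grid functions are identified with their interpolants,
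which are trigonometric polynomials of degree at most $m$ in each
variable.  The discrete norm $\norm{\cdot}{n}$, now with weight $h^2$,
then equals the $L^2$ norm.

The Euler equations with mean velocity $U_0 \in \R^2$ read
\begin{equation}
  \label{e.euler}
  \partial_t \omega + U \cdot \nabla \omega = 0 \,, \qquad
  U = U_0 + \nabla^\perp \Delta^{-1} \omega \,,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Delta^{-1}$
annihilates constants.  The collocation scheme requires that
\begin{equation}
  \label{e.euler-n}
  \dot \omega_n + U_n \cdot D \omega_n = 0 \,, \qquad
  U_n = U_0 + \nabla^\perp \Delta^{-1} \omega_n \,, \qquad
  \omega_n(0) = \omega(0)
\end{equation}
at the nodes.  With $\kappa=\sqrt{13/45}$ and $p=(1,2)$, we fix
\begin{equation}
  \label{e.flow}
  U_0 = \bigl( -\tfrac32 (1+\kappa), \tfrac14 (3-\kappa) \bigr) \,,
  \qquad
  \bar U(x) = U_0 + 2\cos(p \cdot x) \, (2,-1) \,.
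\end{equation}
The field $\bar U$ is a divergence-free shear flow with a uniform
drift.  Its vorticity is $\bar\omega=10 \sin(p \cdot x)$.

\subsection{Instability of linear transport}

The following theorem provides a growing mode, together with a spectral
gap that is uniform in $n$.  The gap is obtained by the method of limit
operators; see, e.g., \cite{Lindner}.

\begin{theorem}[Exponential instability in two dimensions]
\label{t.2d}
There are $\mu>0$, $M \geq 1$, and $n_*$ such that, for all odd $n \geq
n_*$, the matrix $K_n=-m^{-1} \, \bar U \cdot D$ has the following
properties.
\begin{itemize}
\item[(a)] $\norm{K_n}{} \leq M$, and $\norm{(z-K_n)^{-1}}{} \leq M$
whenever $\Re z=\mu$.
\item[(b)] $K_n$ has an eigenvalue with real part greater than $\mu$.
\end{itemize}
In particular, the propagator of $\dot v + \bar U \cdot Dv=0$ from time
$0$ to time $t \geq 0$ has norm at least $\e^{\mu m t}$.
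\end{theorem}

\begin{proof}
We index Fourier coefficients by $k \in (\Z/n\Z)^2$.  Let $\xi_k \in
[-1,1]^2$ be the representative of $k$ in $[-m,m]^2$ divided by $m$,
and set
\begin{equation}
  \label{e.nuc}
  \nu_k = U_0 \cdot \xi_k \,, \qquad c_k = (2,-1) \cdot \xi_k \,.
\end{equation}
In the Fourier basis, $K_n=-\i J_n$ with $J_n = \mathsf N + \mathsf S
\mathsf C$.  Here $\mathsf N$ and $\mathsf C$ are diagonal with entries
$\nu_k$ and $c_k$, and $(\mathsf S v)_k=v_{k-p}+v_{k+p}$.  The matrices
$J_n$ are uniformly bounded on $\ell^1$, $\ell^2$, and $\ell^\infty$.
We must bound their resolvents on a line $\Im\lambda=\mu$ and find an
eigenvalue above this line.

First, we describe the limiting equations.  Along a chain $k+jp$, $j
\in \Z$, each component of $\xi$ changes by $O(1/m)$ per step, except
when it wraps around from $1+O(1/m)$ to $-1+O(1/m)$.  Two wraps of the
same component are at least $m$ steps apart.  Hence, every pointwise
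limit of such chains as $n \to \infty$ is a sequence $(\xi_j)_{j \in
\Z}$ in which each component either is constant or jumps exactly once,
from $1$ to $-1$.  With $\nu_j$ and $c_j$ defined as in \eqref{e.nuc},
the limiting eigenvalue equation is
\begin{equation}
  \label{e.limit}
  (\lambda-\nu_j) \, v_j = g_{j-1}+g_{j+1} \,, \qquad g_j=c_j v_j \,.
\end{equation}
Let $\Sigma$ be the set of $\lambda$ with $\Im\lambda>0$ for which one
of these equations has a nonzero bounded solution.  We claim that
$\Sigma$ is countable.

For such a solution, $g$ is nonzero and bounded, and
\begin{equation}
  \label{e.g}
  g_j = \frac{c_j}{\lambda-\nu_j} \, (g_{j-1}+g_{j+1}) \,.
\end{equation}
For real $c$ and $\nu$, the equation $c \, (1+\zeta^2)=(\lambda-\nu) \,
\zeta$ has exactly one root in the open unit disc and none on the unit
circle.  This root is holomorphic in $\lambda$.  Let $\zeta_-$ and
$\zeta_+$ be the roots which belong to the coefficients on the far left
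and on the far right, respectively.  If the coefficients are constant
for $j \leq 0$ and for $j \geq \ell+1$, where $\ell \geq 0$, then
boundedness forces
\begin{equation}
  \label{e.tails}
  g_{j} = \zeta_- \, g_{j+1} \quad (j \leq 0) \,, \qquad
  g_{j} = \zeta_+ \, g_{j-1} \quad (j \geq \ell+1) \,.
\end{equation}
If $\xi$ jumps at no more than one place, we can take $\ell=0$ after a
translation.  Then $g_0=\zeta_-\zeta_+ g_0$, so that $g=0$, and such
sequences do not contribute to $\Sigma$.

Otherwise, $\xi_j$ equals $(1,1)$ for $j \leq 0$, one of the two
vectors $\pm(1,-1)$ for $1 \leq j \leq \ell$, and $(-1,-1)$ for
$j>\ell$.  There are countably many such sequences.  For each of them,
\eqref{e.g} and \eqref{e.tails} give a linear system for
$(g_1,\dots,g_\ell) \neq 0$.  Its determinant is holomorphic in the
upper half-plane and tends to $1$ as $\lvert\lambda\rvert \to \infty$,
so it has countably many zeros.  This proves the claim.  We fix $\mu
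\in (0,\frac12)$ such that the line $\Im\lambda=\mu$ does not meet
$\Sigma$.

Next, we prove (a).  Suppose that $(\lambda-J_n)^{-1}$ does not exist
with a uniform bound on $\ell^\infty$ for $\Im\lambda=\mu$ and all
large $n$.  Then, along a sequence $n \to \infty$, there are
$\lambda_n$ on this line and vectors $v^n$ such that
\[
  \norm{v^n}{\ell^\infty}=1 \qquad \text{and} \qquad
  \norm{(\lambda_n-J_n)v^n}{\ell^\infty} \to 0 \,.
\]
The $\lambda_n$ are bounded.  Choose $k_n$ with $\lvert v^n_{k_n}
\rvert=1$.  Along a subsequence, $\lambda_n$ converges, and so do
$v^n_{k_n+jp}$ and $\xi_{k_n+jp}$ for every $j$.  The limit is a
bounded solution of \eqref{e.limit} with $\lvert v_0 \rvert=1$ and
$\Im\lambda=\mu$, which contradicts the choice of $\mu$.

Since $\mathsf N$ and $\mathsf C$ commute, $J_n^T \mathsf C=\mathsf C
J_n$.  With $R=(\lambda-\mathsf N)^{-1}$, it follows that
\[
  (\lambda-J_n^T)^{-1} = R + \mathsf C \, (\lambda-J_n)^{-1} \mathsf S R \,.
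\]
The right-hand side is uniformly bounded on $\ell^\infty$.  Thus,
$(\lambda-J_n)^{-1}$ is uniformly bounded on $\ell^1$ as well, and on
$\ell^2$ by interpolation.  This proves (a).

To prove (b), consider the chain $k(j)=(m,m+1)+jp$.  Its limit has
$\xi_j=(1,1)$ for $j<0$, $\xi_0=(1,-1)$, and $\xi_j=(-1,-1)$ for $j>0$.
By \eqref{e.flow}, the corresponding values of $(c_j,\nu_j)$ are
\[
  \bigl( 1, -\tfrac34-\tfrac74\kappa \bigr) \,, \qquad
  \bigl( 3, -\tfrac94-\tfrac54\kappa \bigr) \,, \qquad
  \bigl( -1, \tfrac34+\tfrac74\kappa \bigr) \,.
\]
Set
\[
  \lambda_* = \tfrac74\kappa-\tfrac34+\tfrac\i2 \,, \qquad
  \zeta_- = \kappa-\tfrac\i3 \,, \qquad
  \zeta_+ = \tfrac12+\tfrac\i2 \,,
\]
so that $\lvert\zeta_-\rvert^2=\frac25$ and
$\lvert\zeta_+\rvert^2=\frac12$.  Then
\begin{align*}
  \lambda_*-\nu_{-1} & = \tfrac72\kappa+\tfrac\i2
     = \zeta_-+\zeta_-^{-1} \,, \\
  \lambda_*-\nu_0 & = 3\kappa+\tfrac32+\tfrac\i2
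     = 3 \, (\zeta_-+\zeta_+) \,, \\
  \lambda_*-\nu_1 & = -\tfrac32+\tfrac\i2
     = -(\zeta_++\zeta_+^{-1}) \,.
\end{align*}
Hence, $g_j=\zeta_-^{-j}$ for $j \leq 0$ and $g_j=\zeta_+^j$ for $j
\geq 0$ define an exponentially decaying solution $v_j=g_j/c_j$ of
\eqref{e.limit} with $\lambda=\lambda_*$.  We place $v_j$ at $k(j)$ for
$\lvert j \rvert \leq \sqrt m$ and set all other entries to zero.  At
these sites, the coefficients of $J_n$ differ from their limits by
$O(\lvert j \rvert/m)$.  The resulting vectors $v^n$ therefore satisfy
$\norm{v^n}{\ell^2} \geq \frac13$ and
$\norm{(\lambda_*-J_n)v^n}{\ell^2} \to 0$.

If $J_n$ had no eigenvalue with $\Im\lambda>\mu$, then (a) and the
maximum principle would give $\norm{(\lambda_*-J_n)^{-1}}{} \leq M$,
since $\Im\lambda_*=\frac12>\mu$.  This is impossible for large $n$,
which proves (b).
\end{proof}

\subsection{Divergence for smooth solutions}

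Let $\kX$ be the Fr\'echet space of real $\kC^\infty$ functions on
$\T^2$ with mean zero.  Every initial vorticity in $\kX$ gives rise to
a smooth solution of \eqref{e.euler}.

\begin{theorem}[Divergence for the Euler equations]
\label{t.euler}
Let $U_0$ be as in \eqref{e.flow}.  There are $\varepsilon>0$ and a
dense $G_\delta$ subset $\kO$ of $\kX$ with the following property.  If
$\omega(0) \in \kO$ and
$\norm{\omega(0)-\bar\omega}{L^4}<\varepsilon/2$, then for infinitely
many odd $n$ there is a time $t_n \leq n^{-1/3}$ at which the solution
of \eqref{e.euler-n} exists and
\[
  \norm{\omega_n(t_n)-\omega(t_n)}{L^4} > \varepsilon/2 \,.
\]
\end{theorem}

\begin{proof}
Let $\omega_n$ and $\tilde\omega_n$ be two solutions of the scheme
which stay within $L^4$ distance $\varepsilon$ of $\bar\omega$ on
$[0,n^{-1/3}]$.  Their difference $w=\tilde\omega_n-\omega_n$ satisfies
\[
  \dot w = -\bar U \cdot Dw - (U_n-\bar U) \cdot Dw
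           - (\nabla^\perp\Delta^{-1} w) \cdot D\tilde\omega_n \,.
\]
Since the Biot--Savart kernel lies in $L^{4/3}$, we have
$\norm{U_n-\bar U}{L^\infty} \leq C\varepsilon$.  For the last term, we
recall two facts about trigonometric polynomials $\phi$ of degree at
most $m$ \cite[Chapter~X]{Zygmund}.  The discrete $L^4$ norm of $\phi$
is at most $C\norm{\phi}{L^4}$, and $\norm{\nabla\phi}{L^4} \leq Cm
\norm{\phi}{L^4}$.  By H\"older's inequality and the embedding $H^1
\subset L^4$, it follows that
\[
  \norm{(\nabla^\perp\Delta^{-1} w) \cdot D\tilde\omega_n}{n}
  \leq C \, \norm{\nabla^\perp\Delta^{-1} w}{L^4} \,
       \norm{\nabla\tilde\omega_n}{L^4}
  \leq C \, (1+m\varepsilon) \, \norm{w}{n} \,.
\]
In the time variable $\tau=mt$, we thus have $w'=(K_n+E(\tau))w$ with
$\norm{E}{} \leq C(\varepsilon+1/m)$.

Let $P_n$ be the spectral projector of $K_n$ for the half-plane $\Re
z>\mu$.  We fix $\varepsilon$ so small that, by Theorem~\ref{t.2d} (a),
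Lemma~\ref{l.growth} applies for all large $n$.  It shows that
\begin{equation}
  \label{e.separation}
  \norm{w(0)}{n} \leq C \exp(-\mu m n^{-1/3})
  \qquad \text{if } w(0) \in \operatorname{range} P_n \,.
\end{equation}
The projector $P_n$ is real, and it is nonzero by Theorem~\ref{t.2d}
(b).  So its range contains a real $w_n$ with $\norm{w_n}{n}=1$.  This
range is contained in that of $K_n$, which consists of functions with
mean zero because $D \cdot \bar U=0$.  Hence, $w_n \in \kX$.  Since
$\norm{w_n}{H^k} \leq C_k n^k$ for every $k$, we have $\e^{-\sqrt n}
w_n \to 0$ in $\kX$.

Let $\kO_n$ be the set of initial values in $\kX$ for which
$\norm{\omega_n(t)-\bar\omega}{L^4}>\varepsilon$ at some time $t \in
[0,n^{-1/3}]$ in the interval of existence of $\omega_n$.  This set is
open by continuous dependence on the data.  For data outside $\kO_n$,
the solution remains bounded, so it exists on all of $[0,n^{-1/3}]$.
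Given $\omega^0 \in \kX$ and a large odd $n$, at least one of
$\omega^0$ and $\omega^0+\e^{-\sqrt n}w_n$ lies in $\kO_n$.  Otherwise,
\eqref{e.separation} would give $\e^{-\sqrt n} \leq C\exp(-\mu m
n^{-1/3})$, which is false for large $n$.  Consequently, the open set
$\bigcup_{n \geq n_0} \kO_n$ is dense for every $n_0$.  By Baire's
theorem, the set $\kO$ of data which lie in infinitely many $\kO_n$ is
a dense $G_\delta$.

Finally, if $\norm{\omega(0)-\bar\omega}{L^4}<\varepsilon/2$, then the
exact solution satisfies the same inequality on $[0,n^{-1/3}]$ for all
large $n$.  The claim follows from the triangle inequality.
\end{proof}

\begin{remark}
For the data in Theorem~\ref{t.euler}, the computed vorticity therefore
converges neither uniformly nor in $H^s$ for any $s \geq 1/2$, on any
time interval $[0,T]$.  The failure is due to aliasing alone, since the
Galerkin method converges for the same data \cite{BT15}.
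\end{remark}


\appendix

\section{Consistency estimates and perturbed contraction mappings}

We first quantify how regularity on the Sobolev scale translates into
smallness of the residual.  The multiplier $\Lambda$ is the one defined
before Theorem~\ref{t.linear}.

\begin{lemma}[Consistency estimates]
\label{l.consistency}
Let $s>3/2$ and $u,q \in H^s(\T)$.  The following hold with constants
that depend only on $s$, $\chi$, and the $H^s$ norms of the functions
assumed to lie in $H^s$.
\begin{itemize}
\item[(a)] $\norm{(1-\Lambda)u}{n} \leq Cn^{-s}$, and
$\norm{\partial_x^j(1-\Lambda)u}{L^\infty} \leq Cn^{j+1/2-s}$ for
$j=0,1$.
\item[(b)] $\norm{q \, \Lambda\partial_x u - \Lambda(q \, \partial_x
u)}{n} \leq Cn^{-s}$.
\item[(c)] If $F \in H^1$ and $\partial_x F - q \, \partial_x u \in
H^s$, then
\[
  \norm{(1-\Lambda)F - q \, (1-\Lambda)u}{n} \leq Cn^{-s-1} \,.
\]
\end{itemize}
\end{lemma}

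\begin{proof}
Applying the one-dimensional Sobolev inequality on each grid cell gives
\begin{equation}
  \label{e.trace}
  \norm{\phi}{n} \leq C \, \bigl( \norm{\phi}{L^2}
  + n^{-1} \norm{\partial_x\phi}{L^2} \bigr) \,.
\end{equation}
Since $(1-\Lambda)u$ contains only wave numbers $\lvert k \rvert>n/8$,
part (a) follows from \eqref{e.trace} and the Cauchy--Schwarz
inequality.

The function $\rho=q \, \Lambda\partial_x u - \Lambda(q \, \partial_x
u)$ has the Fourier coefficients
\[
  \hat\rho_k = \sum_l \i l \, \bigl( \chi(l/n)-\chi(k/n) \bigr) \,
  \hat q_{k-l} \, \hat u_l \,.
\]
We have $\lvert l \rvert \, \lvert \chi(l/n)-\chi(k/n) \rvert \leq C
\lvert k-l \rvert$.  For $\lvert l \rvert \leq n/2$, this follows from
the Lipschitz bound on $\chi$.  For $\lvert l \rvert>n/2$, the
left-hand side vanishes unless $\lvert k-l \rvert \geq \lvert l
\rvert/2$.  We use this bound for the terms with $\lvert l \rvert \geq
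n/16$.  The remaining terms vanish unless $\lvert k-l \rvert>n/16$.  As
the sequences $k\hat q_k$ and $l\hat u_l$ are summable, Young's
inequality yields
\begin{equation}
  \label{e.rho}
  \norm{\rho}{L^2} \leq Cn^{-s} \,.
\end{equation}
Now $\rho$ is the sum of $((1-\Lambda)q) \, \Lambda\partial_x u$ and a
trigonometric polynomial of degree at most $n/2$.  The first summand is
$O(n^{-s})$ both in $L^2$ and in $\norm{\cdot}{n}$.  By \eqref{e.rho},
the second is $O(n^{-s})$ in $L^2$, and hence in $\norm{\cdot}{n}$ by
\eqref{e.trace}.  This proves (b).

For (c), set $\phi=(1-\Lambda)F-q \, (1-\Lambda)u$.  Then
\[
  \partial_x\phi = (1-\Lambda)(\partial_x F - q \, \partial_x u) + \rho
  - \partial_x q \, (1-\Lambda) u \,,
\]
so that $\norm{\partial_x\phi}{L^2} \leq Cn^{-s}$.  Hence, the part of
$\phi$ with wave numbers $\lvert k \rvert>n/16$ is $O(n^{-s-1})$ in
$L^2$.  The complementary part comes only from the product of
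$(1-\Lambda)u$ with the modes $\lvert k \rvert>n/16$ of $q$.  Its $L^2$
norm is therefore $O(n^{1/2-2s})$, which is also $O(n^{-s-1})$.  We
conclude by \eqref{e.trace}.
\end{proof}

The next statement is the contraction mapping theorem on a ball; compare
the stability estimate for contraction mappings in the appendix of
\cite{OW}.

\begin{lemma}
\label{l.cm}
Let $\Pi$ be defined on the closed ball of radius $R$ about the origin
of a Banach space, with Lipschitz constant at most $1/2$ and
$\norm{\Pi(0)}{} \leq R/2$.  Then $\Pi$ has a unique fixed point in
this ball, and its norm is at most $2\norm{\Pi(0)}{}$.
\end{lemma}

\begin{proof}
The estimate $\norm{\Pi(y)}{} \leq \norm{\Pi(0)}{}+\frac12\norm{y}{}$
shows that $\Pi$ maps the ball into itself, and it gives the bound on
the fixed point.
\end{proof}

Applied to a Lyapunov--Perron map, this yields the persistence of
exponential growth with constants independent of the dimension.

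\begin{lemma}[Stability of exponential growth]
\label{l.growth}
For $\mu>0$ and $M \geq 1$, there are $\varepsilon_0>0$ and $C$ such
that the following holds.  Let $K$ be a matrix with $\norm{K}{} \leq M$
and $\norm{(z-K)^{-1}}{} \leq M$ for $\Re z=\mu$, and let $P$ be its
spectral projector for $\Re z>\mu$.  Suppose that $w'=(K+E(\tau))w$ on
$[0,\tau_1]$, where $E$ is continuous with $\norm{E}{} \leq
\varepsilon_0$, and that $w(0) \in \operatorname{range} P$.  Then
\[
  \norm{w(0)}{} \leq C \, \e^{-\mu\tau_1} \, \norm{w(\tau_1)}{} \,.
\]
\end{lemma}

\begin{proof}
Set $\eta=1/(2M)$ and $\tilde K=K-\mu$.  By a Neumann series, the
resolvent of $K$ is bounded by $2M$ for $\lvert \Re z-\mu \rvert \leq
\eta$ and by $1$ for $\lvert z \rvert \geq M+1$.  We apply Cauchy's
formula on the boundaries of the two parts of the disc $\lvert z \rvert
\leq M+\mu+1$ which lie outside this strip.  This gives
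$C_1=C_1(\mu,M)$ such that
\[
  \norm{\e^{\tau\tilde K}(1-P)}{} + \norm{\e^{-\tau\tilde K}P}{}
  \leq C_1 \, \e^{-\eta\tau} \qquad \text{for } \tau \geq 0 \,.
\]
Let $y_1=\e^{-\mu\tau_1}w(\tau_1)$.  Since $(1-P)w(0)=0$, the function
$\e^{-\mu\tau}w(\tau)$ is a fixed point of the map
\begin{align*}
  \Pi(y)(\tau) = \e^{(\tau-\tau_1)\tilde K} P y_1
  & + \int_0^\tau \e^{(\tau-\sigma)\tilde K} (1-P) E(\sigma) y(\sigma)
      \, \d\sigma \\
  & - \int_\tau^{\tau_1} \e^{(\tau-\sigma)\tilde K} P E(\sigma) y(\sigma)
      \, \d\sigma
\end{align*}
on the continuous functions on $[0,\tau_1]$ with the supremum norm.
For $\varepsilon_0=\eta/(4C_1)$, this map has Lipschitz constant at
most $1/2$, and $\Pi(0)$ has norm at most $C_1\norm{y_1}{}$.
Lemma~\ref{l.cm}, with $R$ sufficiently large, gives $\norm{w(0)}{}
\leq 2C_1\norm{y_1}{}$.
\end{proof}


\end{document}
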